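\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{conditions}[lemma]{Conditions}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\tr}{{}^{t}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\begin{center}
{\bf\LARGE Higher homotopy groups of completions\\[3pt] of mapping class groups}\\
\bigskip
Claude. Autonomous unpublished manuscript
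\end{center}

\section{Introduction}

The Malcev completion of a group $\Delta$ is the fundamental group of the rational homotopy type of $B\Delta$. Although $B\Delta$ is aspherical, its rational homotopy type need not be, so the completion is only the first of a sequence of homotopy groups. The same is true of Deligne's relative completion. A Zariski dense representation of $\Delta$ in a reductive group $S$ determines vector spaces $\pi_k(\Delta,S)$, $k\ge1$, equipped with Whitehead products. The first of these is the Lie algebra of the prounipotent radical of the relative completion (see \S\ref{sec:homotopy}). We omit $S$ from the notation when it is trivial.

Let $\Gamma_{g,r}^n$ be the mapping class group of a genus $g$ surface with $r$ boundary components and $n$ marked points. Its Torelli subgroup $T_{g,r}^n$ is the kernel of $\rho:\Gamma_{g,r}^n\to Sp_g(\Z)$. There are natural maps
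$$
\Phi_k:\pi_k(T_{g,r}^n)\to\pi_k(\Gamma_{g,r}^n,Sp_g).
$$
Hain \cite{hain:comp} proved that for $g\ge3$ the map $\Phi_1$ is onto and has a nonzero central kernel, and that this kernel is a line for $g\ge8$. He later replaced 8 by 3 and allowed level structures \cite[(3.3), (3.4)]{hain:inf}. Hain and Matsumoto \cite{hm} studied a pro-$\ell$ analogue. All of these results concern $k=1$.

We extend Hain's theorem to the higher homotopy groups. We also allow an arbitrary subgroup of finite index and an additional reductive representation. Fix a subfield $F$ of $\C$ and suppose that $g\ge2$. Let $\Gamma$ be any subgroup of finite index in $\Gamma_{g,r}^n$, and set $T=\Gamma\cap T_{g,r}^n$. Let $\sigma:\Gamma\to R(F)$ be a homomorphism to a reductive $F$-group, possibly trivial, in which $\sigma(T)$ is Zariski dense. Write $\Gamma[l]$ for the kernel of $\Gamma\to Sp_g(\Z/l)$. It contains $T$ and has dense image in $Sp_g\times R$, so we have maps
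$$
\Phi_k:\pi_k(T,R)\to\pi_k(\Gamma[l],Sp_g\times R).
$$

\medskip\noindent{\bf Theorem A.} {\sl There is an integer $m\ge1$, equal to $1$ when $T=T_{g,r}^n$ and $R$ is trivial, such that the following hold for every multiple $l$ of $m$.
\begin{enumerate}
\item[(i)] If $k\le g-1$, then $\Phi_k$ is surjective.
\item[(ii)] If $k\le g-2$, then
$$
\ker\Phi_k\cong\begin{cases}F&k\equiv1\bmod4,\\ 0&\text{otherwise.}\end{cases}
$$
This kernel is central, in the sense that its Whitehead product with $\pi_j(T,R)$ vanishes whenever $j+k-1\le g-2$.
\end{enumerate}}

For $k=1$, $\Gamma=\Gamma_{g,r}^n$ and $R$ trivial, this is Hain's theorem in its sharp range $g\ge3$. The next result shows that there is no pair $(\Gamma,\sigma)$ for which both ranges can be increased by one.

\medskip\noindent{\bf Theorem B.} {\sl Suppose that $l$ is divisible by $8$ and by $m$. Then either $\Phi_g$ is not surjective, or $\ker\Phi_{g-1}$ is larger than the formula in (ii) predicts. If $g\ge3$, $\Gamma=\Gamma_{g,r}^n$ and $R$ is trivial, then $\Phi_g$ is not surjective.}
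\medskip

The higher homotopy groups also give a converse to the centrality of Hain's kernel. An element of $\pi_1(T,R)$ acts on $\pi_k(\Gamma[l],Sp_g\times R)$ by the Whitehead product with its image under $\Phi_1$.

\medskip\noindent{\bf Theorem C.} {\sl Suppose that $r=0$ and $l\ge1$. Then $\ker\Phi_1$ consists exactly of the elements that act trivially on $\pi_k(\Gamma[l],Sp_g\times R)$ for every $k\ge1$.}
\medskip

To prove Theorem A we compare $BT$ with the space obtained from $B\Gamma[l]$ by killing the Chern character of the Hodge bundle. The comparison rests on Borel's stability theorem and on a version with twisted coefficients of Gaifullin's finiteness theorem \cite{gaifullin}, which we prove by his method. The kernel appears because, by work of Kawazumi and Morita \cite{km}, the Chern character is a polynomial in the class of the cycle $C-C^-$. The same fact underlies Morita's construction of secondary characteristic classes \cite[\S3]{morita}. Kupers and Randal-Williams \cite{krw:coho} used a related comparison to compute the algebraic part of the stable cohomology of Torelli groups. Theorem B is proved with a holomorphic $g$-form on Siegel space, of the kind studied in \cite{anderson,weissauer}. Theorem C follows from an analogue for relative completions of Gottlieb's theorem \cite{gottlieb}.

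Two natural questions are not settled here. First, we do not determine $\ker\Phi_{g-1}$. For $\Gamma_2$ it is infinite dimensional, since $T_2$ is free of infinite rank \cite{mess} while $\pi_1(\Gamma_2,Sp_2)$ is finitely generated \cite[Theorem 5.6]{hain:johnson}. Second, we do not decide whether the condition for $k=1$ alone suffices in Theorem C. That would make $\ker\Phi_1$ the whole center of the Malcev Lie algebra of $T_g$, a question tied to the injectivity of the Johnson homomorphism \cite{krw:lie}.

\medskip\noindent{\bf Conventions:} Elements of $Sp_g$ are matrices of size $2g$. Vector spaces and algebraic groups are over $F$. If $L$ is Zariski dense in $S$, we call an $L$-module {\it algebraic\/} when it is finite dimensional and extends to a rational representation of $S$.

\section{Homotopy groups of a relative completion}\label{sec:homotopy}

This section recalls the definition of $\pi_k(\Delta,S)$ and some elementary facts about minimal models, for which we refer to \cite{sullivan,fht}.

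By a {\it dga\/} we mean an augmented, nonnegatively graded, graded commutative differential algebra $A$ with $H^0(A)=F$. It has a minimal model $M=\Lambda V\to A$. Here $V$ lies in positive degrees, may be infinite dimensional, and satisfies $dV\subseteq\Lambda^{\ge2}V$. We identify $V$ with $M^+/(M^+)^2$ and call the elements of $(M^+)^2$ {\it decomposable}. Define $\pi_k(A)$ to be the dual of $V^k$. This is a contravariant functor of $A$. The quadratic part of $d$ is dual to the Whitehead product $\pi_j\times\pi_k\to\pi_{j+k-1}$. When a reductive group (for example a finite group) acts, minimal models and lifts of morphisms up to homotopy can be chosen equivariantly, by complete reducibility.

Let $\Delta\to S(F)$ be Zariski dense, with $S$ reductive. Left translation makes the coordinate ring $\cO(S)$ a local system of algebras on $B\Delta$. Whenever $\cO(S)$ occurs in a coefficient system, forms and cohomology are understood as direct limits over its finite dimensional $S$-submodules.

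\begin{definition}
Let $A(\Delta,S)=A^\bullet(B\Delta;\cO(S))$ be the dga of polynomial forms with values in $\cO(S)$, augmented by evaluation at the base point and at $1\in S$. Set $\pi_k(\Delta,S)=\pi_k(A(\Delta,S))$.
\end{definition}

These are the homotopy groups of the relative Malcev homotopy type \cite{pridham}; see also \cite{kpt}. The group $S$ acts on $A(\Delta,S)$ by right translation. Let $M=\Lambda V$ be an equivariant minimal model. The de~Rham theorem for relative completion \cite{hain:derham,pridham} says the following.

\begin{proposition}\label{derham}
The completion of $\Delta$ relative to $S$ is $\cG\cong S\ltimes\cU$, where $\cU$ is the prounipotent group with Lie algebra $\fu=\pi_1(\Delta,S)$. For each finite dimensional $\cG$-module $E$, the group $H^\bullet(\Delta;E)$ is naturally the cohomology of
$$
K(E)=\bigl((M\otimes E)^S,\ d+\omega_E\bigr),
$$
where $\omega_E\in V^1\otimes\End E$ is given by the action of $\fu$ on $E$. \qed
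\end{proposition}

Call a morphism of dgas an {\it $N$-equivalence\/} if it is bijective on $H^j$ for $j\le N$ and injective on $H^{N+1}$. Equivalently, its mapping cone is acyclic in degrees $\le N$.

\begin{lemma}\label{whitehead}
If $A\to B$ is an $N$-equivalence, where $N\ge0$, then $\pi_k(B)\to\pi_k(A)$ is bijective for $k\le N$ and surjective for $k=N+1$.
\end{lemma}

\begin{proof}
Let $\Lambda V\to A$ be a minimal model. Killing the cohomology of the cone of $\Lambda V\to B$ degree by degree, we obtain a Sullivan model $\Lambda V\otimes\Lambda V'\to B$ with $V'$ in degrees $\ge N+1$. The groups $\pi_k(B)$ are dual to the cohomology of its complex of indecomposables. This complex is an extension of $V'$ by $V$, and the associated long exact sequence gives the result.
\end{proof}

Given cocycles $c_1,\dots,c_t$ of $A$ of positive even degree, write $A\langle y\rangle$ for the dga $A\otimes\Lambda(y_1,\dots,y_t)$ with $dy_i=c_i$.

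\begin{lemma}\label{adjoin}
Suppose that the class of each $c_i$ is a sum of products of classes of positive degree. Then $\pi_k(A\langle y\rangle)\to\pi_k(A)$ is surjective for all $k$. The dimension of its kernel is the number of $c_i$ of degree $k+1$, and all Whitehead products with this kernel vanish.
\end{lemma}

\begin{proof}
Let $M$ be a minimal model of $A$. By hypothesis there are decomposable cocycles $c_i'\in M$ whose images have the form $c_i+db_i$. Form $M\langle y\rangle$ with $dy_i=c_i'$. This algebra is minimal, and $y_i\mapsto y_i+b_i$ extends $M\to A$ to a quasi-isomorphism $M\langle y\rangle\to A\langle y\rangle$. Its generators are those of $M$ together with the $y_i$, and no $y_i$ occurs in the differential of a generator. All three assertions follow.
\end{proof}

\begin{construction}\label{hirsch}
Let $X$ be a connected space and let $c_1,\dots,c_t$ be rational cocycles on $X$ of positive even degrees $n_i$. Let $X\langle c\rangle\to X$ be the pullback of the path fibration along the corresponding map $X\to\prod K(\Q,n_i)$. Its fiber is connected, and the cohomology of the fiber is an exterior algebra on classes that transgress to the $c_i$. For every local system $W$ on $X$, the Hirsch lemma gives a quasi-isomorphism
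$$
A^\bullet(X;W)\otimes\Lambda(y_1,\dots,y_t)\to A^\bullet(X\langle c\rangle;W),\qquad dy_i=c_i,
$$
which is natural and multiplicative in $W$. Twisted coefficients cause no difficulty, as induction over the skeleta of $X$ reduces the claim to a simplex.
\end{construction}

\section{Group extensions}

We now give a general criterion for the conclusion of Theorem A. Let
$$
1\to T\to\Gamma\to L\to1
$$
be an extension of abstract groups, where $L$ is a Zariski dense subgroup of $S(F)$ and $S$ is reductive. Let $\Gamma\to R(F)$ be a homomorphism to a reductive group in which $T$ has dense image. Then $\Gamma$ has dense image in $S\times R$. Restriction to $T$, followed by evaluation at $1\in S$, is a morphism $A(\Gamma,S\times R)\to A(T,R)$. It induces
$$
\Phi_k:\pi_k(T,R)\to\pi_k(\Gamma,S\times R).
$$

\begin{conditions}\label{conditions}
Let $N\ge0$, and let $c_1,\dots,c_t\in H^\bullet(L;\Q)$ be classes of positive even degree. We assume:
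\begin{enumerate}
\item[(a)] For $q\le N$ and every finite dimensional rational $R$-module $W$, the $L$-module $H^q(T;W)$ is algebraic.
\item[(b)] The map from the polynomial ring $P=F[c_1,\dots,c_t]$ to $H^\bullet(L;\cO(S))$ is bijective in degrees $\le N+1$ and injective in degree $N+2$.
\item[(c)] The image of each $c_i$ in $H^\bullet(\Gamma;\cO(S))$ is a sum of products of classes of positive degree.
\end{enumerate}
\end{conditions}

Choose cocycles representing the $c_i$. Set $Z=BL\langle c\rangle$ and $Y=B\Gamma\langle c\rangle$. Pulling back $B\Gamma\to BL$ to $Z$ gives a fibration $BT\to Y\to Z$. The morphism above therefore factors through
$$
A_Y=A^\bullet(Y;\cO(S)\otimes\cO(R)).
$$

\begin{lemma}\label{compare}
If (a) and (b) hold, then $A_Y\to A(T,R)$ is an $N$-equivalence.
\end{lemma}

\begin{proof}
By (b), the morphism $P\to A(L,S)$ is an $(N+1)$-equivalence. Filtering by degree in the $y_i$ shows that $P\langle y\rangle\to A(L,S)\langle y\rangle$ is one too. The Koszul complex $P\langle y\rangle$ has no cohomology in positive degrees. Hence, by (\ref{hirsch}), $H^p(Z;\cO(S))=0$ for $0<p\le N+1$. If $Q$ is an algebraic $L$-module, then $Q\otimes\cO(S)$ is a sum of copies of $\cO(S)$. So
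\begin{equation}\label{vanish}
H^p(Z;Q\otimes\cO(S))=0\qquad\text{for }0<p\le N+1.
\end{equation}
For an arbitrary $L$-module $Q$, an element of $H^0(Z;Q\otimes\cO(S))$ is an $L$-equivariant polynomial map $S\to Q$. As $L$ is dense, such a map is determined by its value at $1$. Thus evaluation
\begin{equation}\label{eval}
H^0(Z;Q\otimes\cO(S))\to Q
\end{equation}
is injective, and it is bijective when $Q$ is algebraic.

Let $W$ be a finite dimensional $R$-module, and consider the Serre spectral sequence
$$
E_2^{p,q}=H^p\bigl(Z;H^q(T;W)\otimes\cO(S)\bigr)\Longrightarrow H^{p+q}(Y;W\otimes\cO(S)).
$$
If $p>0$ and $p+q\le N+1$, then $q\le N$, so $E_2^{p,q}=0$ by (a) and \eqref{vanish}. The edge map to $E_2^{0,k}$ is therefore bijective for $k\le N$ and injective for $k=N+1$. By \eqref{eval} and (a), the same is true of $H^k(Y;W\otimes\cO(S))\to H^k(T;W)$. Since $\cO(R)$ is a direct sum of such modules $W$, the lemma follows.
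\end{proof}

\begin{proposition}\label{criterion}
Assume the conditions (\ref{conditions}). Then $\Phi_k$ is surjective for $k\le N+1$. For $k\le N$, the dimension of $\ker\Phi_k$ is the number of $c_i$ of degree $k+1$, and its Whitehead product with $\pi_j(T,R)$ vanishes when $j+k-1\le N$.
\end{proposition}

\begin{proof}
The map $\Phi_k$ is the composite
\begin{equation}\label{factor}
\pi_k(T,R)\to\pi_k(A_Y)\to\pi_k(\Gamma,S\times R),
\end{equation}
and both arrows preserve Whitehead products. By (\ref{compare}) and (\ref{whitehead}), the first is bijective for $k\le N$ and surjective for $k=N+1$. By (\ref{hirsch}), there is a quasi-isomorphism $A(\Gamma,S\times R)\langle y\rangle\to A_Y$. In view of (c), the second arrow is therefore described by (\ref{adjoin}).
\end{proof}

\section{Central elements and the Euler characteristic}

Gottlieb \cite{gottlieb} showed that a finite aspherical complex of nonzero Euler characteristic has a centerless fundamental group. Here we prove a version of this for relative completions.

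Suppose that $\Delta$ acts on a contractible cell complex of dimension $\delta$, with finitely many orbits of cells. Suppose that the stabilizer $\Delta_s$ of each cell $s$ is finite and fixes $s$ pointwise. The Euler characteristic of $\Delta$ is $\chi(\Delta)=\sum(-1)^{\dim s}/|\Delta_s|$, where the sum is over the orbits.

\begin{proposition}\label{gottlieb}
Suppose that $\chi(\Delta)\ne0$, and that $\Delta\to S(F)$ is Zariski dense with $S$ reductive and with torsion free kernel. If $z\in\pi_1(\Delta,S)$ has zero Whitehead product with $\pi_k(\Delta,S)$ for all $k\ge1$, then $z=0$.
\end{proposition}

\begin{proof}
We use the notation of (\ref{derham}). For a finite dimensional $\cG$-module $E$, put $h^k(E)=\dim H^k(\Delta;E)$. This cohomology is computed by equivariant cellular cochains. So $h^k(E)=0$ for $k>\delta$, there is a constant $C_0$ with $h^k(E)\le C_0\dim E$, and
\begin{equation}\label{euler}
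\sum_k(-1)^kh^k(E)=\sum_s(-1)^{\dim s}\dim E^{\Delta_s}.
\end{equation}

The elements described in the statement form the annihilator of an $S$-submodule of $V^1$. Suppose that they are not all zero. Since $V^1$ is semisimple, they include a nonzero finite dimensional $S$-module $\fz$. It is central in $\fu$, so the action map $\mu:\fz\otimes E\to E$ is a map of $\cG$-modules, where $\cU$ acts trivially on $\fz$.

We first show that, for $N=\delta+1$, the iterate $\mu^N:\fz^{\otimes N}\otimes E\to E$ induces zero on cohomology. For $z\in\fz$, let $\iota_z$ be the derivation of $M$ of degree $-1$ that equals $z$ on $V^1$ and vanishes on $V^{\ge2}$. Set $\cL_z=d\iota_z+\iota_zd$. The map that $\cL_z$ induces on indecomposables is dual, up to sign, to the Whitehead product with $z$, and so is zero. Hence $\cL_z$ takes $(M^+)^j$ into $(M^+)^{j+1}$. Define $\iota,\cL:K(\fz\otimes E)\to K(E)$ by
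$$
\iota(a\otimes z\otimes e)=\iota_za\otimes e,\qquad \cL(a\otimes z\otimes e)=\cL_za\otimes e.
$$
The anticommutator of $\iota$ with the twisted differential is $\cL+\mu$. So $\mu^N$ is chain homotopic to $(-\cL)^N$. The latter vanishes in degrees $\le\delta$, because $(M^+)^N$ does. This proves the claim.

Fix a nonzero $z\in\fz$, and let $b(E)$ be the dimension of the kernel of $z$ on $E$. Let $E'$ be the kernel of $\mu^N$ and $E''$ its image. Since $E''\supseteq z^NE$ and $z$ acts trivially on $\fz$,
$$
\dim E/E''\le N\,b(E),\qquad b(E')\le(\dim\fz)^N\,b(E).
$$
By the claim, $H^k(\Delta;E'')\to H^k(\Delta;E)$ factors through the cokernel of $H^k(\Delta;\fz^{\otimes N}\otimes E)\to H^k(\Delta;E'')$. This cokernel embeds in $H^{k+1}(\Delta;E')$. Thus
$$
h^k(E)\le h^{k+1}(E')+h^k(E/E'')\le h^{k+1}(E')+C_0N\,b(E).
$$
By descending induction on $k$, there is a constant $C$ such that $h^k(E)\le C\,b(E)$ for all $k$ and all $E$.

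Now let $E_1$ be the sum of the trivial module, a faithful $S$-module, and a $\cG$-module on which $z$ acts nontrivially. Set $E_j=E_1^{\otimes j}$. Complete the nilpotent operator $z$ on $E_1$ to an $\mathfrak{sl}_2$-triple. Then $b(E_j)$ is the total multiplicity of the weights $0$ and $1$ in $E_j$. So $b(E_j)/\dim E_j$ is the probability that a sum of $j$ independent copies of a nonconstant, finitely supported random variable is $0$ or $1$. This tends to zero. Hence the left side of \eqref{euler} for $E_j$ is $o(\dim E_j)$.

On the other hand, a nontrivial element of finite order in $\Delta$ does not act on $E_1$ as a scalar, so its trace has absolute value less than $\dim E_1$. It follows that $\dim E_j^{\Delta_s}/\dim E_j$ tends to $1/|\Delta_s|$. Dividing \eqref{euler} by $\dim E_j$ and taking the limit, we get $\chi(\Delta)=0$, a contradiction.
\end{proof}

\section{The Chern character of the Hodge bundle}

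Conditions (b) and (c) for mapping class groups follow from known results, which we now assemble. Let $g\ge2$. For each $i\ge1$ with $4i-2\le g$, let
$$
c_i=\ch_{2i-1}\in H^{4i-2}(Sp_g(\Z);\Q)
$$
be the indicated component of the Chern character of the Hodge bundle. Let $P$ be the polynomial ring over $F$ on these classes.

\begin{proposition}\label{borel}
If $L$ has finite index in $Sp_g(\Z)$, then $P\to H^\bullet(L;\cO(Sp_g))$ is bijective in degrees $\le g-1$ and injective in degree $g$.
\end{proposition}

\begin{proof}
In degrees $<g$, the cohomology of $L$ with coefficients in a nontrivial irreducible representation of $Sp_g$ vanishes, and $H^\bullet(L;F)$ agrees with the polynomial ring on the $\ch_{2i-1}$. This is Borel's theorem \cite{borel}, in the range given in \cite[(3.2)]{hain:inf} and \cite{tshishiku}. It proves the first assertion.

For the second we may assume that $L$ is neat. The Chern forms identify $P\otimes_F\C$, in degrees $\le g$, with the invariant forms on Siegel space. These are harmonic and square integrable on the quotient by $L$, so they inject into its $L^2$ cohomology. By \cite{looijenga,saper-stern}, this is the intersection cohomology of the Satake compactification. The boundary has complex codimension $g$, so $IH^g$ injects into $H^g(L;\C)$. Finally, $F$ is a direct summand of $\cO(Sp_g)$.
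\end{proof}

\begin{proposition}\label{decomposable}
The image of each $c_i$ in $H^\bullet(\Gamma_g;\cO(Sp_g))$ is a polynomial in classes of degree one.
\end{proposition}

\begin{proof}
For $g=2$ the only class is $c_1$, and $H^2(\Gamma_2;\Q)=0$. Let $g\ge3$, let $H$ be the standard representation of $Sp_g$, and set $U=\Lambda^3H/H$. The Johnson homomorphism extends to a class $\nu\in H^1(\Gamma_g;U)$, which is half the class of the cycle $C-C^-$ \cite[\S6]{hain:comp}. By \cite{km}, the Miller--Morita--Mumford class $\kappa_j$ is the image of $\nu^{2j}\in H^{2j}(\Gamma_g;U^{\otimes2j})$ under an $Sp_g$-invariant linear form $\sum\xi_1\otimes\dots\otimes\xi_{2j}$ on $U^{\otimes 2j}$.

Each $\xi\in U^*$ defines an equivariant map $U\to\cO(Sp_g)$, taking $u$ to the function $s\mapsto\xi(s^{-1}u)$. Let $\nu(\xi)\in H^1(\Gamma_g;\cO(Sp_g))$ be the image of $\nu$. The invariance of the linear form gives $\kappa_j=\sum\nu(\xi_1)\cdots\nu(\xi_{2j})$. By Mumford's formula \cite{mumford}, the pullback of $c_i$ to $\Gamma_g$ is a rational multiple of $\kappa_{2i-1}$.
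\end{proof}

\section{Twisted homology of Torelli groups}

In this section we verify condition (a). For $T_{g,r}^n$ with trivial coefficients and $r+n\le1$, it is a theorem of Gaifullin \cite{gaifullin}. The use below of the complex of homologous curves and of bounded generation is taken from his proof.

Let $g\ge2$, and abbreviate $G=\Gamma_{g,r}^n$ and $I=T_{g,r}^n$. Let $x$ be a primitive class in the first homology of the closed surface, and $t_x\in Sp_g(\Z)$ its transvection. Let $\cC_x$ be the full subcomplex of the curve complex of the decorated surface spanned by the curves whose class in the closed surface is $\pm x$. The Dehn twist $\tau_a$ about any vertex $a$ of $\cC_x$ is a lift of $t_x$.

\begin{lemma}\label{acyclic}
The reduced homology of $\cC_x$ vanishes in degrees $\le g-3$.
\end{lemma}

\begin{proof}
For a closed surface this is Minahan's theorem \cite{minahan}. Replacing boundary components by punctures does not change the complex. Filling in one puncture gives a simplicial map between the corresponding complexes $\cC_x$. Its fiber over each point is a tree \cite[\S7]{kls}, so it is an isomorphism on homology. Now use induction on $r+n$.
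\end{proof}

\begin{proposition}\label{finite}
Let $W$ be a finite dimensional $G$-module, and $p$ the characteristic polynomial on $W$ of a nonseparating Dehn twist. Suppose that $\zeta^m=1$ for every root of unity $\zeta$ with $p(\zeta)=0$. Then, for $k\le g-2$, the group $H_k(I;W)$ is an algebraic module over the level $m$ subgroup of $Sp_g(\Z)$.
\end{proposition}

\begin{proof}
All nonseparating twists are conjugate in $G$, so $p$ does not depend on the twist. We first show that, for every primitive $x$,
\begin{equation}\label{kill}
p(t_x)^{k+1}H_k(I;W)=0.
\end{equation}
Let $I_x$ be the preimage of $\langle t_x\rangle$ in $G$. It acts on $\cC_x$, and diagonally on $\widetilde W=W\otimes F[t_x^{\pm1}]$. Shapiro's lemma identifies $H_k(I;W)$ with $H_k(I_x;\widetilde W)$. The action of $t_x$ corresponds to the endomorphism $u=1\otimes t_x^{-1}$ of $\widetilde W$. By (\ref{acyclic}), this group is a quotient of the equivariant homology $H_k^{I_x}(\cC_x;\widetilde W)$.

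Consider the spectral sequence of the skeletal filtration. Its $E^1$ term is a sum, over the orbits of simplices $s$, of quotients of the groups $H_\bullet(I_s;\widetilde W)$. Here $I_s\subseteq I_x$ is the subgroup fixing each vertex of $s$, which has finite index in the stabilizer of $s$. If $a$ is a vertex of $s$, then $\tau_a$ is central in $I_s$. So the automorphism $\tau_a\otimes t_x$ of $\widetilde W$ induces the identity on $H_\bullet(I_s;\widetilde W)$. Thus $u$ and $\tau_a\otimes1$ induce the same map, and $p(u)$ annihilates $E^1$. The filtration of the abutment in degree $k$ has $k+1$ graded pieces, which proves \eqref{kill}.

Next we prove that $H_k(I;W)$ is finite dimensional. By a theorem of Tavgen \cite{tavgen} (see \cite{gaifullin} for this form), there are primitive vectors $x_1,\dots,x_b$ with $Sp_g(\Z)=\langle t_{x_1}\rangle\cdots\langle t_{x_b}\rangle$. Together with \eqref{kill}, this shows that the group algebra $B$ of $Sp_g(\Z)$ acts on $H_k(I;W)$ through a finite dimensional quotient. It remains to see that $H_k(I;W)$ is finitely generated over $B$. We use induction on $k$. Both $G$ and $Sp_g(\Z)$ are of type $FP_\infty$. So $H_\bullet(I;W)$ is the homology of a complex $C_\bullet$ of finitely generated free $B$-modules, and all finite dimensional $B$-modules are of type $FP_\infty$. Write $Z_j$ for the cycles, and consider the sequences
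$$
0\to\partial C_{j+1}\to Z_j\to H_j(I;W)\to0,\qquad 0\to Z_{j+1}\to C_{j+1}\to\partial C_{j+1}\to0
$$
for $j<k$. If two terms of a short exact sequence are of type $FP_\infty$, so is the third. Starting from $Z_0=C_0$, we find that $Z_k$ is finitely generated, as required.

Let $\mu$ be the representation of $Sp_g(\Z)$ on $H_k(I;W)$. By superrigidity (\cite[\S16]{bms}, \cite{margulis}), it agrees with a rational representation $\alpha$ of $Sp_g$ on a normal subgroup $L'$ of finite index. The operator $\beta(\gamma)=\alpha(\gamma)^{-1}\mu(\gamma)$ commutes with $\alpha(L')$, hence with $\alpha(Sp_g)$. So $\beta$ is a representation with finite image. As $\alpha(t_x)$ is unipotent, $\beta(t_x)$ and $\mu(t_x)$ have the same eigenvalues. These are roots of unity, and by \eqref{kill} they are roots of $p$. Hence $\beta(t_x^m)=1$. The elements $t_x^m$ generate the level $m$ subgroup \cite{mennicke}, so $\mu=\alpha$ on that subgroup.
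\end{proof}

\begin{corollary}\label{uniform}
Let $\Gamma$, $T$ and $\sigma:\Gamma\to R(F)$ be as in the introduction. There is an $m\ge1$ such that $H^q(T;W)$ is an algebraic $\rho(\Gamma[m])$-module for all $q\le g-2$ and all finite dimensional $R$-modules $W$. If $T=I$ and $R$ is trivial, one can take $m=1$.
\end{corollary}

\begin{proof}
By duality it suffices to treat homology. The last assertion is (\ref{finite}) with $W=F$. In general, set $W'=\Ind_\Gamma^GW$. As a $\Gamma I$-module it has $\Ind_\Gamma^{\Gamma I}W$ as a direct summand. By Shapiro's lemma, $H_q(T;W)$ is a direct summand of the $\rho(\Gamma)$-module $H_q(I;W')$.

Fix a nonseparating twist $\tau$, and let $e$ be its order as a permutation of $G/\Gamma$. Then $\tau^e$ acts on $W'$ as the direct sum of the operators $\sigma(\gamma^{-1}\tau^e\gamma)$, where $\gamma$ runs over coset representatives. Take the eigenvalues of these finitely many elements of $R$ in one faithful representation, and let $\Omega\subset\C^*$ be the group they generate. Their eigenvalues in every representation of $R$ lie in $\Omega$. The torsion subgroup of $\Omega$ has finite order $e'$. So (\ref{finite}) applies to $W'$ with $m=ee'$, which does not depend on $W$.
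\end{proof}

\section{Completions of mapping class groups}

We can now deduce Theorems A and C.

\begin{proof}[Proof of Theorem A]
Take $m$ as in (\ref{uniform}), let $l$ be a multiple of $m$, and set $L=\rho(\Gamma[l])$. Consider the extension
$$
1\to T\to\Gamma[l]\to L\to1,
$$
with $S=Sp_g$, $N=g-2$, and the classes $c_i$ of degree $4i-2\le g$. Conditions (a), (b) and (c) of (\ref{conditions}) follow from (\ref{uniform}), (\ref{borel}) and (\ref{decomposable}) respectively, the last by pulling back along $\Gamma[l]\to\Gamma_g$. For $k\le g-1$ there is one $c_i$ of degree $k+1$ if $k\equiv1\bmod4$, and none otherwise. Now apply (\ref{criterion}).
\end{proof}

\begin{proof}[Proof of Theorem C]
The group $\Gamma_g^n$ acts properly and cocompactly on a contractible complex \cite{ji-wolpert}, and its Euler characteristic is nonzero \cite{harer-zagier}. The same is therefore true of $\Gamma[l]$. The kernel of $\Gamma[l]\to Sp_g\times R$ lies in $T_g^n$, which is torsion free. By (\ref{gottlieb}), an element of $\pi_1(T,R)$ that acts trivially in every degree has image zero under $\Phi_1$. The converse is clear.
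\end{proof}

\section{Proof of Theorem B}

The obstruction in degree $g$ is an unstable cohomology class of the level 8 subgroup $Sp_g(\Z)[8]$. We construct it using theta functions.

\begin{lemma}\label{theta}
There are classes $\vartheta\in H^g(Sp_g(\Z)[8];\C)$ and $0\ne\phi\in H^1(SL_2(\Z)[8];\C)$ such that $\vartheta$ restricts to $\phi\times\dots\times\phi$ on the subgroup $SL_2(\Z)[8]^g$.
\end{lemma}

\begin{proof}
Let $Z$ be a point of Siegel space, $w\in\C^g$ a column vector, and $h=\tr(\frac12,\dots,\frac12)$. Set
$$
\theta_0(w,Z)=\sum_{q\in\Z^g}e^{\pi i\,\tr qZq+2\pi i\,\tr qw},\qquad
\theta_1(w,Z)=\sum_{p\in\Z^g+h}e^{\pi i\,\tr pZp+2\pi i\,\tr p(w+h)}.
$$
For $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in Sp_g(\Z)[8]$, put $J=CZ+D$, $Z'=\gamma Z$ and $w'=\tr J^{-1}w$. The theta transformation formula \cite[Ch.~V]{igusa} reads
$$
\theta_j(w',Z')=(\det J)^{1/2}\,e^{\pi i\,\tr wJ^{-1}Cw}\,\theta_j(w,Z),
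$$
with the same square root for $j=0$ and $j=1$. The exponent changes sign when $w$ is replaced by $iw$. So the function $\Theta(w,Z)=\theta_1(w,Z)\,\theta_0(iw,Z)$ satisfies $\Theta(w',Z')=\det J\cdot\Theta(w,Z)$.

Let $\partial_w$ be the column vector of partial derivatives in $w$. Define a holomorphic $g$-form on Siegel space by
$$
\omega=(2\pi i)^{-g}\,(dZ\,\partial_w)_1\wedge\dots\wedge(dZ\,\partial_w)_g\,\Theta\,\big|_{w=0}.
$$
We have $dZ'=\tr J^{-1}dZ\,J^{-1}$ and $\partial_{w'}=J\partial_w$. Hence $dZ'\partial_{w'}=\tr J^{-1}dZ\,\partial_w$, and the wedge product of the components is multiplied by $(\det J)^{-1}$. So $\omega$ is invariant under $Sp_g(\Z)[8]$. Writing $v=p+iq$, we find that
$$
\omega=\sum_{p,q}e^{2\pi i\,\tr ph}\,e^{\pi i\,\tr\bar vZv}\;d(Zv)_1\wedge\dots\wedge d(Zv)_g.
$$
Each term is the pullback of a holomorphic $g$-form on $\C^g$ under $Z\mapsto Zv$. So $\omega$ is closed. Let $\vartheta$ be its class.

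When $Z$ is diagonal with entries $z_1,\dots,z_g$, the sum factors, and $\omega$ restricts to $f(z_1)dz_1\wedge\dots\wedge f(z_g)dz_g$. Here $2\pi i\,f(z)=\theta_1'(0,z)\,\theta_0(0,z)$ is formed from the genus one functions. By Jacobi's formula, $\theta_1'(0,z)$ is a nonzero multiple of $\eta(z)^3$. So $f$ is a nonzero cusp form of weight two for $SL_2(\Z)[8]$, and the class $\phi$ of $f\,dz$ is nonzero.
\end{proof}

Let $l$ be divisible by $8$ and by $m$. Choose $g$ disjoint one-holed tori in the surface, containing no marked points. They give a homomorphism from $\Pi=(\Gamma_{1,1})^g$ to $G=\Gamma_{g,r}^n$ which covers the inclusion $SL_2(\Z)^g\subset Sp_g(\Z)$. The pullback of $\phi$ to $\Gamma_{1,1}[l]$ is nonzero.

\begin{proof}[Proof of the first assertion]
In the $j$th factor of $\Pi[l]$ choose an element $\gamma_j$ with $\phi(\gamma_j)\ne0$. After replacing the $\gamma_j$ by powers, we may assume that they map into $\Gamma[l]$. They then define a map from a $g$-torus to $B\Gamma[l]$ on which $\vartheta$ is nonzero. On this torus the Hodge bundle is a sum of line bundles, each pulled back from a circle. So the $c_i$ vanish on it, and it lifts to the space $Y=B\Gamma[l]\langle c\rangle$. Thus $\vartheta$ has nonzero pullback to $Y$, and hence so does some class in $H^g(Sp_g(\Z)[8];F)$. That class vanishes on $T$. Since $F$ is a summand of $\cO(Sp_g\times R)$, the map $A_Y\to A(T,R)$ is not injective on $H^g$.

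Suppose that $\Phi_g$ is surjective and that $\ker\Phi_{g-1}$ is no larger than predicted. The first arrow of \eqref{factor} is bijective for $k\le g-2$ and surjective for $k=g-1$. In degree $g-1$ the kernel of the second arrow already has the predicted dimension, so the first arrow is bijective there as well. No $y_i$ has degree $g$, so the second arrow is bijective for $k=g$, and the first is surjective. The map of minimal models induced by $A_Y\to A(T,R)$ is therefore bijective on indecomposables of degree $\le g-1$ and injective on those of degree $g$. As the models are free, the map itself is bijective in degrees $\le g-1$ and injective in degree $g$. It is then injective on $H^g$, a contradiction.
\end{proof}

\begin{proof}[Proof of the second assertion]
Let $g\ge3$. Realize $A=A(G[l],Sp_g)$ as the algebra of $G[l]$-invariant $\cO(Sp_g)$-valued forms on $EG$. The finite group $G/G[l]$ acts on $A$, with invariants $A(G,Sp_g)$. By (\ref{uniform}) and (\ref{borel}), the $E_2$ terms of the Hochschild--Serre spectral sequences for $T_{g,r}^n\subset G$ and $T_{g,r}^n\subset G[l]$, with coefficients in $\cO(Sp_g)$, agree in total degree $\le g-2$. The first spectral sequence is the invariant part of the second. So $A(G,Sp_g)\to A$ is a $(g-2)$-equivalence.

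Set $D=\Pi/\Pi[l]=SL_2(\Z/l)^g$. We can build a $D$-equivariant minimal model $M$ of $A$ by starting with the generators of degree $\le g-2$ of a minimal model of $A(G,Sp_g)$, and adjoining generators of degree $\ge g-1$. Then $D$ acts trivially on $M^{\le g-2}$.

Let $M_1$ be an $SL_2(\Z/l)$-equivariant minimal model of $A(\Gamma_{1,1}[l],SL_2)$. By the K\"unneth theorem, $M_1^{\otimes g}$ is a $D$-equivariant model of $A(\Pi[l],SL_2^g)$. So restriction to $\Pi[l]$ is represented by a $D$-equivariant morphism
$$
\psi:M\to M_1^{\otimes g}.
$$
Let $\epsilon_j$ denote averaging over the $j$th factor of $D$, and set $\epsilon=\prod_j(1-\epsilon_j)$. A homogeneous pure tensor of degree $<g$ in $M_1^{\otimes g}$ has a factor in $M_1^0=F$, so it is killed by $\epsilon$. A decomposable element of $M^g$ is a sum of products $ab$ with $1\le\deg a\le\lfloor g/2\rfloor\le g-2$. Here $a$ is $D$-invariant and $\deg b<g$, so that
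$$
\epsilon\psi(ab)=\psi(a)\,\epsilon\psi(b)=0.
$$
Thus $\epsilon\psi$ kills every decomposable element of $M^g$.

Since $H^1(SL_2(\Z);\C)=0$, the average of $\phi$ over $SL_2(\Z/l)$ is zero. So $\epsilon$ fixes the restriction $\phi\times\dots\times\phi$ of $\vartheta$ to $\Pi[l]$, which is nonzero. Consequently there is a class in $H^g(Sp_g(\Z)[l];F)$ whose restriction to $\Pi[l]$ is not killed by $\epsilon$. Represent its image in $H^g(A)$ by a cocycle $\xi\in M^g$. Then $\epsilon\psi(\xi)\ne0$. So $\xi$ is not decomposable, and it defines a nonzero linear form on $\pi_g(G[l],Sp_g)$.

The class of $\xi$ vanishes on the Torelli group. So the image of $\xi$ in a minimal model of $A(T_{g,r}^n)$ is exact, and hence decomposable. The linear form defined by $\xi$ therefore vanishes on the image of $\Phi_g$, and $\Phi_g$ is not surjective.
\end{proof}

\end{document}
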